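# A sharp integral criterion for the Direct Cauchy Theorem in Denjoy domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a compact set $E\subset\mathbb R$ we attach a function $\kappa_E$ which is locally bounded exactly when $E$ is homogeneous in Carleson's sense. Let $\Phi$ be increasing and superlinear. We prove that $e^{\Phi(\kappa_E)}\in L^1_{\rm loc}$ always implies the Widom condition, and that it implies the Direct Cauchy Theorem if and only if $\int^\infty\Phi(t)t^{-3}\,dt=\infty$. When the integral converges, there are counterexamples even among weakly homogeneous sets.

## 1. Introduction

Let $E\subset\mathbb R$ be compact, with bounded gaps $(a_j,b_j)$, and let $\Omega=\overline{\mathbb C}\setminus E$. Let $G$ be the Green function with pole at infinity, and let $c_j\in(a_j,b_j)$ be its critical points. We call $E$ a *Widom set* if it is Dirichlet regular and $\sum G(c_j)<\infty$.

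The space $E^1_0(\Omega)$ consists of the Smirnov class functions $F$ on $\Omega$ with $F(\infty)=0$ and $F(\cdot\pm i0)\in L^1(E,dx)$. The *Direct Cauchy Theorem* (DCT) holds if
$$
F(z)=\frac1{2\pi i}\int_E\frac{F(x+i0)-F(x-i0)}{x-z}\,dx\qquad\text{for all }F\in E^1_0(\Omega).\tag{1}
$$
In [Y] only the coefficients of $1/z$ in (1) are compared. Our results hold for both formulations.

Let $W_{hom}$ be the class of *homogeneous* sets, those with $|E\cap[x-r,x+r]|\ge cr$ for all $x\in E$ and $r\le1$. Let $W_{DCT}$ be the class of Widom sets with DCT. A Herglotz function, or its measure, is *reflectionless* if its boundary values are purely imaginary a.e. on $E$. Let $W_{a.c.}$ be the class of Widom sets for which all reflectionless measures supported on $E$, and the measures of their negative reciprocal functions, are absolutely continuous on $E$.

### Previous results

* Homogeneous sets are Widom (Jones–Marshall [JM]) and satisfy DCT (Sodin–Yuditskii [SY]).
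* Call $E$ *weakly homogeneous* if it has positive upper density at each of its points. Reflectionless measures have no singular part on such a set (Poltoratski–Remling [PR]).
* The main theorem of Yuditskii [Y] is that
$$W_{hom}\subsetneq W_{DCT}\subsetneq W_{a.c.}.\tag{2}$$
His sufficient condition for DCT, and his weakly homogeneous set without DCT, concern sequences of intervals with a single accumulation point.
* Li [L], completing a program of Nazarov–Volberg–Yuditskii [NVY], constructed a Widom set carrying a reflectionless measure with a singular continuous part.

DCT has several analytic and spectral reformulations; see [VY, CSYZ]. For general compact sets, however, homogeneity is the only metric sufficient condition that I know of in the literature.

### New results

Put $d(x)=\operatorname{dist}(x,E)$ and
$$
\kappa(x)=\kappa_E(x)=\frac{d(x)}{|E\cap[x-2d(x),x+2d(x)]|}\quad(x\in\mathbb R\setminus E),\qquad \kappa=0\ \text{ on }E.
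$$
If $E$ is homogeneous, then $\kappa$ is locally bounded. The converse follows from (5) below.

Call $\Phi$ *admissible* if it is an increasing homeomorphism of $[0,\infty)$ with $\Phi(t)/t\to\infty$ as $t\to\infty$. Let $\mathcal E_\Phi$ be the class of nonempty compact sets $E$ with $e^{\Phi(\kappa_E)}\in L^1_{\rm loc}(\mathbb R)$.

**Theorem 1.** *Let $\Phi$ be admissible.*

**(a)** *Every $E\in\mathcal E_\Phi$ is a Widom set.*

**(b)** *If*
$$\int_1^\infty\frac{\Phi(t)}{t^3}\,dt=\infty,\tag{3}$$
*then every $E\in\mathcal E_\Phi$ satisfies DCT.*

**(c)** *If (3) fails, then $\mathcal E_\Phi$ contains a weakly homogeneous set without DCT, hence a member of $W_{a.c.}\setminus W_{DCT}$. It also contains a set carrying a reflectionless measure with a nonzero singular continuous part.*

**(d)** *$\mathcal E_\Phi$ contains $W_{hom}$. It also contains a set that has Lebesgue density zero at every point of a Cantor subset.*

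Thus
$$
\mathcal E_\Phi\subset W_{DCT}\iff \mathcal E_\Phi\subset W_{a.c.}\iff \mathcal E_\Phi\cap W_{a.c.}\subset W_{DCT}\iff(3).
$$
This is a sharp quantitative form of both strict inclusions in (2). For example, the growth $\Phi(t)\sim t^2/\log t$ suffices for DCT, while $t^2/\log^{1+\varepsilon}t$ does not.

**Corollary 2 (square Dini criterion).** *Let $\phi:[0,\infty)\to[0,1)$ be continuous and strictly increasing, with $\phi(0)=0$ and $\phi(r)\log(1/r)\to\infty$ as $r\to0$. Consider the compact sets such that, for some $c>0$ and $\alpha\in(0,1)$,*
$$
|E\cap[x-r,x+r]|\ge c\,r\phi(r)\quad(x\in E,\ r\le 1),\qquad \sum_j(b_j-a_j)^\alpha<\infty .
$$
*All of them are Widom sets. All of them satisfy DCT if and only if $\int_0^1\phi(r)^2\,dr/r=\infty$.*

On a Widom set with DCT, all reflectionless Jacobi matrices are almost periodic [SY], and the Chebyshev polynomials have Szegő–Widom asymptotics [CSYZ]. Both conclusions therefore hold on $\mathcal E_\Phi$ under (3).

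The sharpness in Theorem 1 refers to the classes $\mathcal E_\Phi$. We do not characterize individual DCT sets, and the one-point criterion of [Y, §6] is not a special case of (b).

### Sources of ideas

The hypothesis is modelled on David's relaxation of quasiconformality [D]. Section 4 uses logarithmic determinants in the spirit of Matsaev–Ostrovskii–Sodin [MOS], Hall's lemma, and a version of Aleksandrov's $A$-integral theorem [A]. We prove the forms needed. The square of the homogeneity constant already occurs in an estimate of Poltoratski–Simon–Zinchenko [PSZ] for Hilbert transforms of positive measures. That paper also uses Cantor sets with intervals inserted in the gaps. The multiplier in §5.2 is the splitting factor of [L].

## 2. Conventions and standard facts

We write $\omega_z$ for harmonic measure in $\Omega$, $P_z[u]$ for the Poisson integral in $\mathbb C_+$, and $M$ for the uncentered Hardy–Littlewood maximal operator. Everything is affine invariant, so in §§3–4 we assume $\min E=-1$ and $\max E=1$.

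**(F1)** If $E$ is Widom, $F$ is of Smirnov class, and $F(\bar z)=\overline{F(z)}$, then
$$\log^+|F(z)|\le\int\log^+|F(x+i0)|\,d\omega_z(x).$$
Conversely, an analytic $F$ with $\log^+|F(z)|\le\int u\,d\omega_z$ for some $u\in L^1(\omega_\infty)$ is of Smirnov class. These are the usual facts in the disc, transferred by the covering map; see [Y, §2] and [VY, §2].

**(F2)** (Coifman–Rochberg [CR].) If $0<q<1$ and $W=(M\varphi)^q$ is finite a.e., then $MW\le C_qW$ everywhere.

**(F3)** (See [R].) For regular $E$ and $a\in\mathbb C$,
$$
\int\log|x-a|\,d\omega_\infty=G(a)+\log\operatorname{cap}E,\qquad
\int\log|x-a|\,d\omega_z=\log|z-a|-G(z)+G(z,a),
$$
where $G(a)=G(z,a)=0$ for $a\in E$.

Finally, Fubini's theorem gives
$$
\int_1^\infty\frac{\Phi(t)}{t^3}\,dt=\frac12\int_0^\infty\frac{d\tau}{\max(1,\Phi^{-1}(\tau))^2}.\tag{4}
$$

## 3. A barrier, and the Widom condition

**Proposition 3.** *Suppose $e^{A\kappa}\in L^1_{\rm loc}$ for every $A>0$. Then $E$ is regular. Moreover, let $f:E\to[0,\infty]$ be Borel with $\int_Ef\,dx\le1$, and put $h(z)=\int\log^+f\,d\omega_z$. Then $h(\infty)\le C(E)$, and $e^{ph}$ has a harmonic majorant in $\mathbb C_+$ for every $0<p<1$.*

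**Proof.** *Regularity.* Let $x_0\in E$, $r>0$, and $t\ge1$. Suppose that $\kappa\le t$ on at least half of $[x_0-r,x_0+r]$. Put $E'=E\cap[x_0-3r,x_0+3r]$. Then $M1_{E'}\ge1/(4t)$ at almost every point of that half. The weak type inequality gives
$$|E\cap[x_0-3r,x_0+3r]|\ge cr/t.\tag{5}$$

By Chebyshev's inequality we may take $t=\log(C/r)$ for $r\le1$. Hence $|E\cap[x_0-r,x_0+r]|\ge r^2$ for small $r$. So for infinitely many $n$, the set $\{x\in E:2^{-n}<|x-x_0|\le2^{1-n}\}$ has length at least $8^{-n}$, and thus capacity at least $8^{-n}/4$. Wiener's criterion shows that $x_0$ is regular.

*The weight.* We may assume $p>1/4$. Put $q=\sqrt p$ and $\varepsilon=1/q-1\in(0,1)$. Fix $R\ge2$ such that $G\ge18\,G(2i)$ on $\{|z|\ge R\}$. A constant $A=A(p)$ will be chosen below. Constants $C$ depend only on $E$ and $p$.

By the Vitali–Carathéodory theorem there is a lower semicontinuous (lsc) function $\varphi\ge f1_E+e^{A\kappa}1_{[-R,R]}$ with $\|\varphi\|_1\le C$. Set
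$$W=\big(M(\varphi+e^{3/q})\big)^q.$$
Then $W$ is lsc. Since $M\varphi\ge\varphi$ everywhere,
$$
\log W\ge3\ \text{ on }\mathbb R,\qquad \log W\ge q\log^+f\ \text{ on }E,\qquad \log W\ge qA\kappa\ \text{ on }[-R,R].\tag{6}
$$
By (F2), $P_{x+iy}[W]\le C_qW(x)$. By the weak type inequality, $W(x)\le C$ for some $x\in[-1,1]$. Hence $P_{2i}[W]\le C$.

*The barrier.* In $\mathbb C_+$ put $\ell(z)=\log P_z[W]$ and $v(z)=P_z[1_E]$. Extend both evenly to the lower half-plane, and put $\ell=\log W$ and $v=1_E$ on $\mathbb R$. Define
$$
B=\ell\,\big(1+\varepsilon\chi(v)\big),\qquad \chi(v)=1-\tfrac12(v+v^2).
$$
On $\mathbb C$, the function $\ell$ is lsc and $v$ is upper semicontinuous, so $B$ is lsc. We have $B=\log W$ on $E$ and $B=(1+\varepsilon)\log W$ on $\mathbb R\setminus E$.

Off the real axis, $\Delta\ell=-|\nabla\ell|^2$. Since $\chi\geq0$, $|\chi'|\le3/2$, $\chi''=-1$, and $\ell\ge3$,
$$
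\Delta B\le-|\nabla\ell|^2+3\varepsilon|\nabla\ell||\nabla v|-3\varepsilon|\nabla v|^2\le0 .
$$

Now let $x\in[-R,R]\setminus E$ with $B(x)<\infty$. Write $d=d(x)$, and let $z=x+\frac d2e^{i\theta}$ be nonreal. Comparing the Poisson kernels at $z$ and at $x+id/2$ gives
$$
\ell(z)\le\ell(x)+\log\frac{9C_q}{|\sin\theta|}.
$$
Also
$$
v(z)\ge\frac{(d/2)|\sin\theta|}{\pi(5d/2)^2}\cdot\frac d{\kappa(x)}\ge\frac{|\sin\theta|}{40\,\kappa(x)}.
$$
Using $\chi(v)\le1-v/2$ and (6), we obtain
$$
B(z)\le B(x)-\frac{\varepsilon qA}{80}|\sin\theta|+2\log\frac{9C_q}{|\sin\theta|}.
$$
Choose $A=A(p)$ so large that the mean of $B$ over this circle is strictly less than $B(x)$.

*Comparison.* Let $H\ge0$ be continuous on $\overline{\mathbb C}$, harmonic in $\Omega$, and at most $\log W$ on $E$. Put $a=H(2i)/(2G(2i))$. By Harnack's inequality, $H\le9H(2i)\le aG$ on $\{|z|\ge R\}$. So the lsc function $B+aG-H$ is nonnegative on $E\cup\{|z|\ge R\}$.

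If this function were negative somewhere, it would attain a negative minimum. The strict mean value inequality excludes a real minimum point. Superharmonicity excludes a nonreal one. Hence $H\le B+aG$.

Evaluating at $2i$ gives $H(2i)\le2B(2i)\le C$. Therefore $H(\infty)\le C$, and $H\le\ell/q+C$ in $\mathbb C_+$.

Let the boundary values of $H$ increase to $\log W$. By (6), we get $h(\infty)\le C$ and $qh\le\ell/q+C$. The latter says that $e^{ph(z)}\le CP_z[W]$. ∎

**Proof of Theorem 1(a).** Proposition 3 applies because $\Phi$ is superlinear. The classical finite-gap density
$$
f_n(x)=\frac1{\pi\sqrt{1-x^2}}\prod_{j\le n}\frac{|x-c_j|}{\sqrt{|x-a_j||x-b_j|}}
$$
has integral $1$ over $[-1,1]\setminus\bigcup_{j\le n}(a_j,b_j)$, which contains $E$. By (F3) and Proposition 3,
$$
\sum_{j\le n}G(c_j)-\log(\pi\operatorname{cap}E)=\int\log f_n\,d\omega_\infty\le C(E).\qquad∎
$$

## 4. Proof of Theorem 1(b)

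Put $X=[-2,2]\setminus E$ and $z(x)=x+id(x)$. We need two elementary lemmas. The first is a form of Hall's lemma.

**Lemma 4.** *If $U\ge0$ is superharmonic in $\mathbb C_+$ and $a>0$, then*
$$|\{x\in X:U(z(x))\ge a\}|\le CU(i)/a.$$

**Proof.** Let $Y$ be a compact subset of this set. Let $g_+$ be the Green function of $\mathbb C_+$, and put
$$V(\zeta)=\int_Yg_+(\zeta,z(x))\,\frac{dx}{d(x)}.$$
We have
$$
\sup_{y>0}\frac{g_+(i,x+iy)}y\le\min\Big(\frac2{x^2},\ 8+\log\Big(1+\frac6{x^2}\Big)\Big)\in L^1(\mathbb R).
$$
By translation and scaling, $V$ is bounded by an absolute constant $C_1$. It is harmonic off the compact set $z(Y)$ and tends to zero at $\mathbb R\cup\{\infty\}$. The minimum principle gives $U\ge aV/C_1$. Finally $V(i)\ge c|Y|$, because $g_+(i,z)\ge c\operatorname{Im}z$ for $|z|\le3$. ∎

**Lemma 5.** *Let $u\ge0$ be smooth, subharmonic, and even in $y$ near the square $|x|+|y|\le l$. Then*
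$$\int_{-l}^lu(x)\,dx\le2\int_{-l}^lu\big(x+i(l-|x|)\big)\,dx.$$

**Proof.** Integrating by parts over the square,
$$
\begin{aligned}
0\le\iint(l-|x|-|y|)\Delta u&=\iint(u_x\operatorname{sgn}x+u_y\operatorname{sgn}y)\\
&=4\int_{-l}^lu\big(x+i(l-|x|)\big)dx-2\int_{-l}^lu(x)\,dx-2\int_{-l}^lu(iy)\,dy.\qquad∎
\end{aligned}
$$

Let $E\in\mathcal E_\Phi$, assume (3), and let $F\in E^1_0(\Omega)$. By linearity we may assume that $F(\bar z)=\overline{F(z)}$, that $F\not\equiv0$, and that $\int_E|F|\le1$. Write $F(x)=F(x+i0)$, and note that $F$ is real on $\mathbb R\setminus E$. Constants may now depend on $E$, $\Phi$, and $F$.

By (F1) and Proposition 3, $|F|^p$ has a harmonic majorant in $\mathbb C_+$ for every $p<1$. Thus
$$
P_i[|F|^p]<\infty\quad(0<p<1),\qquad \log|F(z)-w|\le P_z[\log|F-w|]\quad(w\in\mathbb C).\tag{7}
$$
In particular $\log^+|F|\in L^2(\mathbb R)$. By the maximal theorem,
$$
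u^*(x):=\sup_{y>0}\log(1+|F(x+iy)|^2)\in L^2_{\rm loc}(\mathbb R).\tag{8}
$$

Define
$$S(\lambda)=\lambda\,P_i\big[\log(1+|F|^2/\lambda^2)\big].$$

### Step 1. If $\liminf_{\lambda\to\infty}S(\lambda)=0$, then (1) holds for $F$

Fix $z\in\mathbb C_+$. Let $O$ be the outer function in $\mathbb C_+$ with $|O|=(1+|F|^2/\lambda^2)^{-1/2}$ on $\mathbb R$ and $O(z)>0$. Then $FO$ is bounded. Using $1-t\le-\log t$ and $t/(1+t)\le\log(1+t)$, we get
$$
P_z[|1-O|^2]\le2(1-O(z))\le C_zS(\lambda)/\lambda,\qquad P_z[|FO|^2]\le C_z\lambda S(\lambda).
$$
Since $\big|FO-F|O|\big|\le2|FO||1-O|$, the Cauchy–Schwarz inequality gives
$$
\Big|O(z)\operatorname{Im}F(z)-P_z\big[|O|\operatorname{Im}F\big]\Big|\le C_zS(\lambda).
$$
Let $\lambda\to\infty$ along a sequence on which $S(\lambda)\to0$. By dominated convergence, $\operatorname{Im}F(z)=P_z[1_E\operatorname{Im}F]$. Since $F(\infty)=0$, this is (1).

From now on we assume, for a contradiction, that
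$$S(\lambda)\ge c_0>0\quad\text{for all large }\lambda.\tag{9}$$

### Step 2. A logarithmic determinant

Put
$$
\psi(w)=\frac1\pi\int_0^\pi\log|1-w\cos\theta|\,d\theta,\qquad\gamma(w)=\psi(w)+\log\frac2{|w|}.
$$
Then $\gamma(w)$ is the Green function of $\overline{\mathbb C}\setminus[-1,1]$ with pole at infinity, evaluated at $1/w$. Hence $\sinh\gamma(w)\le1/|w|\le\cosh\gamma(w)$, and so
$$\log^+(1/|w|)\le\gamma(w)\le1/|w|.\tag{10}$$

The function $\psi$ is continuous, even, and subharmonic. It is harmonic near $0$, where it vanishes. Therefore $|\psi(w)|\le C\log(1+|w|^2)$.

From the identity $\int_0^\infty\log|1-a^2/s^2|\,ds=\pi|\operatorname{Im}a|$ we get $\int_0^\infty\psi(w/s)\,ds=|\operatorname{Im}w|$. It follows that
$$
\int_0^\lambda\psi(w/s)\,ds\le|\operatorname{Im}w|+C\lambda\log(1+|w|^2/\lambda^2).\tag{11}
$$
To see this, apply the bound on $|\psi|$ to $\int_\lambda^\infty$ when $|w|\le\lambda$, and to $\int_0^\lambda$ when $|w|>\lambda$.

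For $s>0$ define
$$
D_s(z)=P_z[\psi(F/s)]-\psi(F(z)/s),\qquad D(s)=D_s(i).
$$
The function $D_s$ is superharmonic. By (7) it is nonnegative, and $D(s)\le C_ps^{-p}$ for every $p\in(0,1)$. Since $\operatorname{Im}F\in L^1(\mathbb R)$, (11) gives
$$\int_0^\lambda D(s)\,ds\le C+CS(\lambda).$$

Set
$$
Z(r)=e+\int_0^\infty\arctan(r/s)\,D(s)\,ds,\qquad\text{so that}\qquad rZ'(r)=\int_0^\infty\frac{rs}{r^2+s^2}D(s)\,ds .
$$
Then $Z(r)=O(r^{1-p})$ as $r\to\infty$, for every $p\in(0,1)$. Hence
$$\log Z(r)=o(\log r).\tag{12}$$
For $s\ge r$ we have $\arctan(r/s)\le2rs/(r^2+s^2)$. Together with (9), this yields
$$
Z(r)\le CS(\lambda)+2rZ'(r)\qquad\text{for all large }r\text{ and all }\lambda\ge r.\tag{13}
$$

### Step 3. A level set estimate

Let $t\ge1$, $0<\delta\le1$, and $s>0$. Put $X_t=\{x\in X:\kappa(x)\le t\}$ and $N=32t\delta$. We claim that
$$
\big|\{x\in X_t:|F(z(x))|>s/\delta\}\big|\le\frac C\delta\Big(D(s)+\int_E\log^+\frac{e^N|F|}s\,dx\Big).\tag{14}
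$$

By the lower bound in (10),
$$N1_E\le\gamma(F/s)+1_E\log^+(e^N|F|/s)\quad\text{a.e. on }\mathbb R.$$
By (7) with $w=0$ and the upper bound in (10),
$$
P_z[\gamma(F/s)]\le D_s(z)+\gamma(F(z)/s)\le D_s(z)+s/|F(z)|.
$$
Therefore
$$
NP_z[1_E]\le\frac s{|F(z)|}+U(z),\qquad U(z):=D_s(z)+P_z\big[1_E\log^+(e^N|F|/s)\big].
$$
For $x\in X_t$ we have $P_{z(x)}[1_E]\ge1/(5\pi\kappa(x))\ge1/(16t)$. So $U(z(x))\ge2\delta-\delta=\delta$ on the set in (14). Lemma 4 proves the claim.

### Step 4. An upper bound for $S$

Let $\lambda\ge1$ and $u=\log(1+|F|^2/\lambda^2)$. This function is smooth, subharmonic, and symmetric in $\Omega$. By dominated convergence, the sets $E$ and $\{|x|\ge2\}$ contribute $o(1)$ to $S(\lambda)$ as $\lambda\to\infty$.

Apply Lemma 5 on each bounded gap, and on $(-3,-1)$ and $(1,3)$. This is legitimate: first shrink the square, then pass to the limit using (8). Since $F$ is bounded on $\{|z|\ge2\}$, we obtain
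$$
S(\lambda)\le o(1)+C\lambda\int_Xu(z(x))\,dx .
$$

Now put
$$
k(\tau)=\max(1,\Phi^{-1}(6\tau)),\qquad r=e^\tau,\qquad t=k(\tau),\qquad \lambda=r/\delta,\quad\text{where }1/r\le\delta\le1 .
$$
By Chebyshev's inequality, $|X\setminus X_t|\le Cr^{-6}$. By (8) and Cauchy–Schwarz,
$$\lambda\int_{X\setminus X_t}u(z(x))\,dx\le Cr^2r^{-3}.$$
By (9), these errors can be absorbed for large $r$, uniformly in $\delta$.

Write $u(z)=\int_0^{\delta|F(z)|}2s\,(r^2+s^2)^{-1}ds$ and use (14). This gives
$$
S(\lambda)\le C\lambda\int_{X_t}u(z(x))\,dx\le\frac C{\delta^2}\int_0^\infty\frac{rs}{r^2+s^2}\Big(D(s)+\int_E\log^+\frac{e^N|F|}s\,dx\Big)ds .
$$

Define
$$
\beta(r)=\int_0^\infty\frac{rs}{r^2+s^2}\int_E\log^+\frac{|F|}s\,dx\,ds.
$$
By Fubini's theorem,
$$\int_0^\infty\beta(r)\frac{dr}r=\frac\pi2\int_E|F|\,dx\le\frac\pi2 .$$
The substitution $s\mapsto e^Ns$ bounds the term containing $e^N$ by $e^{2N}\beta(r)$. Combining this with (13), we conclude that for all large $r=e^\tau$,
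$$
\delta^2Z(r)\le C\big(rZ'(r)+e^{64k(\tau)\delta}\beta(r)\big),\qquad 1/r\le\delta\le1.\tag{15}
$$

### Step 5. A differential inequality

The function $k$ is nondecreasing and $k(\tau)=o(\tau)$. By (3) and (4),
$$\int^\infty k(\tau)^{-2}\,d\tau=\infty.\tag{16}$$

In (15) take
$$\delta=\min\Big(1,\frac{\log Z(r)}{64k(\tau)}\Big).$$
This is allowed for large $\tau$, since $\log Z\ge1$. With this choice $e^{64k\delta}\le Z$, so $\delta^2\le C(rZ'/Z+\beta)$.

Put
$$y(\tau)=\log Z(e^\tau)+\int_0^{e^\tau}\beta(r)\,\frac{dr}r.$$
Then $y$ is nondecreasing and locally absolutely continuous, and $1\le y(\tau)\le3\log Z(e^\tau)$. By (12), $y(\tau)=o(\tau)$. We have shown that
$$
y'(\tau)\ge c\,\min\big(1,\,y(\tau)/k(\tau)\big)^2\qquad\text{for a.e. large }\tau .
$$

If $y(\tau)\ge k(2\tau)$, then $y'\ge c$ a.e. on $[\tau,2\tau]$, and so $y(2\tau)\ge c\tau$. This is impossible for large $\tau$. Hence eventually $y(\tau)<k(2\tau)$, and therefore
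$$
-\Big(\frac1y\Big)'(\tau)\ge c\min\Big(\frac1{y(\tau)},\frac1{k(\tau)}\Big)^2\ge\frac c{k(2\tau)^2}.
$$
Integrating contradicts (16). So (9) is false, and Step 1 completes the proof. ∎

## 5. Examples

### 5.1. A family of sets, and the proof of (d)

Let $T(z)=z^2-6$, with iterates $T^n$. Its Julia set is the Cantor set $\mathcal C=\bigcap_nT^{-n}[-3,3]$. Put $\rho(z)=\operatorname{dist}(z,\mathcal C)$.

The $2^n$ components of $T^{-n}[-3,3]$ are the *basic intervals* of level $n$. On $T^{-1}[-3,3]=\{x\in\mathbb R:\sqrt3\le|x|\le3\}$ we have $3<|T'|\le6$. So a basic interval $Q$ of level $n$ satisfies
$$6^{1-n}\le|Q|\le6\cdot3^{-n}.$$
Summing the oscillations of $\log|T'|$ along the orbit of $Q$ shows that $T^n:Q\to[-3,3]$ has uniformly bounded distortion. Also
$$|\{x\in\mathbb R:\rho(x)<12\cdot3^{-n}\}|\le30\,(2/3)^n.\tag{17}$$

For a sequence $\theta_n\in(0,1]$ define the compact set
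$$
E(\theta)=\mathcal C\cup\bigcup_{n\ge0}T^{-n}[-\theta_n,\theta_n].
$$
Each basic interval $Q$ of level $n$ contains one component $J_Q$ of $T^{-n}[-\theta_n,\theta_n]$. We call it an *island* of level $n$. It lies in the gap $U_Q=Q\cap T^{-n}(-\sqrt3,\sqrt3)$ of $\mathcal C$. By bounded distortion,
$$
|J_Q|\asymp\theta_n|Q|,\qquad\operatorname{dist}(J_Q,\mathcal C)\asymp|U_Q|\asymp|Q|.\tag{18}
$$

**Lemma 6.** *Let $\eta_n>0$ be nonincreasing, let $\eta_n\le\theta_n\le1$, and let $E=E(\theta)$. If $x_0\in E$, $0<r\le6$, and $\max(r,\rho(x_0))\ge6\cdot3^{-n}$, then*
$$|E\cap[x_0-r,x_0+r]|\ge c\,\eta_nr$$
*with an absolute constant $c>0$.*

**Proof.** Suppose first that some basic interval containing $x_0$ has length at most $r$. Let $Q$ be the largest one, so that $|Q|\asymp r$. Since $\rho(x_0)\le|Q|\le r$, we have $r\ge6\cdot3^{-n}$. So $Q$ has level at most $n$, and $J_Q$ supplies the required length.

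Otherwise $x_0\in J_Q$ for some $Q$ with $|Q|>\max(r,\rho(x_0))$. This $Q$ has level less than $n$. Then $J_Q$ supplies length at least $\min(r,|J_Q|)\ge c\eta_nr$. ∎

Let $x\notin E$ satisfy $d(x)\le6$ and $\rho(x)\ge12\cdot3^{-n}$. Apply the lemma at a nearest point $x_0\in E$, with $r=d(x)$. This gives $\kappa(x)\le C_0/\eta_n$ with an absolute constant $C_0$. If $d(x)>6$, then $\kappa(x)=d(x)/|E|$.

Given an admissible $\Phi$, put $\eta_0=1$ and
$$
\eta_n=\min\big(1,\ C_0/\Phi^{-1}(n/3)\big).\tag{19}
$$
Then $\Phi(C_0/\eta_n)\le\Phi(C_0)+n/3$. Since $\frac23e^{1/3}<1$, (17) shows that
$$
E(\theta)\in\mathcal E_\Phi\quad\text{whenever }\eta_n\le\theta_n\le1\text{ for all }n.\tag{20}
$$
By (4), $\sum\eta_n^2<\infty$ exactly when (3) fails.

**Proof of Theorem 1(d).** Homogeneous sets have locally bounded $\kappa$, so they belong to $\mathcal E_\Phi$.

Take $E=E(\eta)$ and $x\in\mathcal C$. If $J_Q$ meets $[x-r,x+r]$, then $|Q|\le Cr$ by (18). So the level of $Q$ is at least some $n(r)$, where $n(r)\to\infty$ as $r\to0$. The corresponding gaps $U_Q$ are disjoint and lie in $[x-C'r,x+C'r]$. Since $|\mathcal C|=0$,
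$$|E\cap[x-r,x+r]|\le C\eta_{n(r)}r=o(r).\qquad∎$$

For the remaining examples, let $\mu$ be the measure on $\mathcal C$ giving mass $2^{-n}$ to each basic interval of level $n$. Write
$$\mathcal Kg(z)=\int\frac{g(x)\,d\mu(x)}{x-z}.$$
Averaging over the two preimages of a point gives
$$\mathcal K(g\circ T)(z)=z\,\mathcal Kg(T(z)).\tag{21}$$

### 5.2. A singular reflectionless measure

**Proposition 7.** *If $\eta_n\in(0,1]$ and $\sum\eta_n^2<\infty$, then $E(\eta)$ carries a reflectionless probability measure with a nonzero singular continuous part.*

**Proof.** For $0<\xi\le1<b$, the function $\sqrt{z^2-\xi^2}/(b^2-z^2)$ is the Cauchy transform of a probability measure. Here the root is asymptotic to $z$ at infinity. The measure has masses $\frac12\sqrt{1-\xi^2/b^2}$ at $\pm b$, and a positive density on $(-\xi,\xi)$.

Let $\sigma$ be a probability measure on $[-3,3]$ with Cauchy transform $\widehat\sigma$. Take $b=\sqrt{y+6}\ge\sqrt3$ and integrate against $d\sigma(y)$. We find that $\sqrt{z^2-\xi^2}\;\widehat\sigma(T(z))$ is the Cauchy transform of a probability measure $L_\xi\sigma$.

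Put $\sigma_N=L_{\eta_0}\cdots L_{\eta_{N-1}}\mu$. By induction, $\sigma_N$ is supported on $E(\eta)$, gives mass at most $2^{-n}$ to each basic interval of level $n$, and satisfies
$$\sigma_N(\mathcal C)\ge\prod_{n\ge0}\sqrt{1-\eta_n^2/3}>0.$$

Let $\sigma$ be a weak limit point. The set $\mathcal C$ is closed, and basic intervals meet $E(\eta)$ in relatively open sets. So $\sigma$ satisfies the same bounds. Thus $\sigma|_{\mathcal C}$ is nonzero, singular, and has no atoms.

By (21),
$$
\widehat\sigma(z)=\mathcal K1(z)\prod_{n\ge0}\sqrt{1-\eta_n^2/T^n(z)^2}.
$$
The tails of the product converge locally uniformly off $\mathcal C$. Almost everywhere on an island of level $n$, the $n$th factor has imaginary boundary values, while $\mathcal K1$ and all the other factors are real. So $\sigma$ is reflectionless. ∎

### 5.3. A weakly homogeneous set without DCT

Assume that (3) fails, and take $\eta$ from (19). Proposition 7 and (20) give the second assertion of Theorem 1(c). We now prove the first.

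We shall enlarge the islands at a sparse sequence of levels. We then construct a function that is analytic across all the islands and integrable on them. Four facts are needed.

**(i)** By (21), for Borel $A\subset[-3,3]$,
$$\int_{T^{-n}A}|\mathcal K(g\circ T^n)|\,dx=\int_A|\mathcal Kg|\,dx.$$
Also $|T^{-n}A|\le(2/3)^n|A|$.

**(ii)** By (21), $|\mathcal K(g\circ T)(x)|\le\|g\|_\infty|x|/2$ for $x\in[-1,1]$. This applies in particular to $\mathcal K1$.

**(iii)** If $f$ is locally constant on $\mathcal C$, then off $\mathcal C$,
$$|\mathcal K(fg)|\le\|f\|_\infty|\mathcal Kg|+C_f\|g\|_\infty.$$
Indeed, if $x_0\in\mathcal C$ is nearest to $z$, then $|f(x)-f(x_0)|\le2\operatorname{Lip}(f)|x-z|$ for all $x\in\mathcal C$.

**(iv)** There are locally constant $g$ with $\int g\,d\mu=1$ and $\sup_{[-1,1]}|\mathcal Kg|$ arbitrarily small. Otherwise the Hahn–Banach theorem would give a finite measure $\nu$ on $[-1,1]$ with $\int g\,d\mu=\int\mathcal Kg\,d\nu$ for all locally constant $g$. Then $\int d\nu(t)/(x-t)=1$ on $\mathcal C$, and hence on $\mathbb C\setminus[-1,1]$. This fails at infinity.

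*The induction.* We construct integers $n_1<n_2<\cdots$ and locally constant functions $f_k$ on $\mathcal C$. Let $E_k=E(\theta)$, where $\theta_m=1$ for $m\in\{n_1,\dots,n_k\}$ and $\theta_m=\eta_m$ otherwise. We require that
$$
|\mathcal Kf_k-\mathcal Kf_{k-1}|\le2^{-k}\rho^{-2},\qquad
\int_{E_k}|\mathcal Kf_k|\le\int_{E_{k-1}}|\mathcal Kf_{k-1}|+4\cdot2^{-k}.\tag{22}
$$
Start with $f_0=1$. By (i) and (ii), $\int_{E_0}|\mathcal K1|\le\frac12\sum\eta_m^2<\infty$.

Given $f=f_{k-1}$, choose $g$ as in (iv) with $\|f\|_\infty\sup_{[-1,1]}|\mathcal Kg|\le2^{-k}$. Put
$$f^{(n)}=f\cdot(g\circ T^n),\qquad A_m=T^{-m}[-\eta_m,\eta_m].$$
In the following estimates $C$ depends on $f$ and $g$, but not on $m$ or $n$.

For $m<n$, (i) and (ii) give $\int_{A_m}|\mathcal K(g\circ T^n)|\le C\eta_m^2$. For $m>n$, (i)–(iii) give
$$
\int_{A_m}|\mathcal K(g\circ T^n)|=\int_{T^{-(m-n)}[-\eta_m,\eta_m]}|\mathcal Kg|\le C\eta_m^2+C(2/3)^{m-n}\eta_m .
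$$
Applying (iii) once more, we get
$$
\int_{A_m}|\mathcal Kf^{(n)}|\le C\big(\eta_m^2+(2/3)^{|m-n|}\eta_m+(2/3)^m\big)\qquad(m\ne n).
$$
By (i), (iii), and the choice of $g$,
$$
\int_{T^{-n}[-1,1]}|\mathcal Kf^{(n)}|\le2\cdot2^{-k}+C(2/3)^n .
$$
Hence there is $m_0$, larger than all the previous $n_j$, such that for every $n\ge m_0$,
$$
\int_{T^{-n}[-1,1]}|\mathcal Kf^{(n)}|+\sum_{m\ge m_0,\ m\ne n}\int_{A_m}|\mathcal Kf^{(n)}|\le3\cdot2^{-k}.
$$

For large $n$, the function $f^{(n)}-f$ has $\mu$-mean zero on each basic interval $Q$ of level $n$. The oscillation of $1/(x-z)$ over $x\in Q\cap\mathcal C$ is at most $|Q|\rho(z)^{-2}$. Thus
$$|\mathcal Kf^{(n)}-\mathcal Kf|\le C3^{-n}\rho^{-2}.$$
The finitely many islands of level less than $m_0$ are at positive distance from $\mathcal C$. So (22) holds with $n_k=n$ and $f_k=f^{(n)}$ once $n$ is large enough.

*The limit.* Let $E=\bigcup_kE_k$. By (20), $E\in\mathcal E_\Phi$. By (18), $|E\cap Q|\ge c|Q|$ for all basic intervals of the levels $n_k$. Every point of $E\setminus\mathcal C$ lies in an island. Hence $E$ is weakly homogeneous.

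By (22), $F=\lim\mathcal Kf_k$ exists, is analytic off $\mathcal C$, and satisfies $|F-\mathcal K1|\le\rho^{-2}$. In particular $F(z)=-1/z+O(z^{-2})$ at infinity. By (22) and Fatou's lemma, $\int_E|F|\,dx<\infty$.

It remains to check that $F$ is of Smirnov class. Approximating the integrals $\mathcal Kf_k$ by Riemann sums gives rational functions $r_k$ with poles in $\mathcal C$, with $r_k(\infty)=0$, and with $|r_k-\mathcal Kf_k|\le2^{-k}\rho^{-2}$. So $r_k\to F$ in $\Omega$, and $|r_k|\le C\rho^{-2}$ on $E$ uniformly in $k$.

Applying (F3) to the zeros and poles of $r_k$ gives $\log|r_k(z)|\le\int\log|r_k|\,d\omega_z$. Hence
$$
\log^+|F(z)|\le\int\log^+(C\rho^{-2})\,d\omega_z .
$$
By (17), $\rho^{-1/4}\in L^1(E)$. So the right side is finite by Proposition 3, and $F\in E^1_0(\Omega)$ by (F1).

But $F(x+i0)=F(x-i0)$ a.e. on $E$, whereas $F(z)\sim-1/z$. So DCT fails. By Theorem 1(a) and [PR], $E\in W_{a.c.}$. This completes the proof of Theorem 1. ∎

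## 6. Proof of Corollary 2

Let $E$ satisfy the two conditions. Choose an admissible $\Phi$ such that, for small $r$,
$$\Phi\big(1/(c\phi(r))\big)=(1-\alpha)\log(1/r).$$
Superlinearity follows from $\phi(r)\log(1/r)\to\infty$.

For small $d(x)>0$ we have $\kappa(x)\le1/(c\phi(d(x)))$, and so $e^{\Phi(\kappa(x))}\le d(x)^{\alpha-1}$. This is integrable near $E$ because $\sum(b_j-a_j)^\alpha<\infty$. Away from $E$, the function $\kappa$ is locally bounded. Thus $E\in\mathcal E_\Phi$.

By (4), condition (3) is equivalent to $\int_0^1\phi(r)^2\,dr/r=\infty$. Parts (a) and (b) of Theorem 1 now give the positive assertions.

Suppose instead that the integral converges. Put $\eta_n=\phi(18\cdot3^{-n})$, so that $\sum\eta_n^2<\infty$. By Lemma 6, $E(\eta)$ satisfies the density condition. Its gaps satisfy
$$\sum(b_j-a_j)^{3/4}\le C\sum2^n3^{-3n/4}<\infty.$$
So $E(\eta)$ is a Widom set. By Proposition 7 it is not in $W_{a.c.}$, and by (2) DCT fails. ∎

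**Example.** For $0<a<1$, the set
$$
\mathcal C\cup\bigcup_{n\ge0}\big\{x\in\mathbb R:\ |T^n(x)|\le(n+1)^{-a}\big\}
$$
is a Widom set with density zero at every point of $\mathcal C$. It satisfies DCT if and only if $a\le1/2$. This follows from §5.1, Proposition 7, and Corollary 2 with $\phi(r)\asymp(\log(1/r))^{-a}$ near $0$.
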